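\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathbb{E}}

\title{The Exact Cost of a Single Feedback Message in Worst-Case Interactive Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an informant holds $x$, a recipient holds a related value $y$, and the recipient must learn $x$ without error. How many more bits are needed in the worst case if, instead of interacting freely, the recipient sends one message and the informant answers once? Orlitsky proved in 1990 that this restriction costs at most a factor of four, and in 1991 that it can cost a factor of two. This paper shows that the exact factor is $11/3$. Every source that can be conveyed in $\ell$ bits with unlimited interaction can be conveyed with two messages in $\frac{11}{3}\ell+O(\log\ell)$ bits, and some such sources require $\frac{11}{3}\ell-O(\log\ell)$ bits. The same bounds hold for three messages. The recipient's message is treated as a collision-free scheduling code, that is, as the index of a partition in a fixed list. The achievability proof builds random partitions in layers, and the converse plants collisions in an arbitrary list of partitions.
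\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} paper concerns zero-error source coding with side information and feedback. An informant knows $x$ and a recipient knows $y$. The recipient can therefore narrow $x$ down to a set of candidates, but the informant does not know this set. Let $C_m$ be the number of bits that must be exchanged in the worst case for the recipient to learn $x$ using at most $m$ messages, and let $C_\infty$ be the same quantity with no limit on the number of messages.

Without feedback, the problem is one of graph coloring \cite{Wit}, and $C_1$ can be exponentially larger than $C_\infty$. Orlitsky \cite{Or1} showed that one feedback message removes almost all of this gap:
\begin{equation}\label{eq:four}
C_2\le 4C_\infty+3 .
\end{equation}
He then constructed sources with $C_2\ge(2-o(1))C_\infty$ \cite{Or2}. Zhang and Xia \cite{ZX} proved the same lower bound for $C_3$, and Ahlswede, Cai and Zhang \cite{ACZ} gave a simpler example in which three messages are suboptimal. To our knowledge, the published bounds on the largest asymptotic ratio have remained $2$ and $4$, for two messages as well as for three. We ask what this ratio is.

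The answer in both cases is $11/3$. Writing $F_m(\ell)$ for the largest value of $C_m$ over all sources with $C_\infty\le\ell$, we prove that, as $\ell\to\infty$,
\begin{equation}\label{eq:main}
F_m(\ell)=\tfrac{11}{3}\,\ell\pm O(\log \ell),\qquad m=2,3.
\end{equation}
The upper bound improves \eqref{eq:four} for all sources with large $C_\infty$. The lower bound holds on sources for which one more message already reduces the cost to $\ell+O(\log\ell)$.

Our starting point is the treatment of collision-free scheduling by Kang and Yu \cite{KY}. A base station that knows the active users need not identify them. It can keep a list of random partitions of all users and name the first one that separates the active users. The length of the list is governed by the success probability of one partition and by the logarithm of the number of activity patterns. This principle comes from perfect hashing \cite{Meh,FK}, and perfect hashing also underlies \eqref{eq:four}. We apply it not to the candidate set as a whole, but to many partial descriptions of that set at once. A short description can be served by a short list even if the corresponding hash is only moderately reliable. In the converse, random coding is used in the opposite direction: independent candidates form a codebook from which we select elements that collide.

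These results can be compared with those for other versions of the problem. With four messages, Naor, Orlitsky and Shor \cite{NOS} achieve $(3+o(1))C_\infty$ bits. For balanced sources, three messages are asymptotically optimal \cite{Or3}. If the average length is measured and errors are allowed, the cost is close to the conditional entropy; see \cite{Koz} and the references there. None of these determines $F_2$ or $F_3$.

Section \ref{sec:setup} states the problem in terms of partitions and explains where the factor four comes from. Section \ref{sec:upper} gives the protocol. Section \ref{sec:lower} proves the converse for two messages, and Section \ref{sec:three} extends it to three. Proofs of three auxiliary lemmas are in the appendix.

We write $[n]=\{1,\dots,n\}$, take $\log$ in base 2, and use $\|\cdot\|$ for the Euclidean norm. Throughout,
\[
N=2^\ell,\qquad n_j=N/2^j,\qquad J=\lceil 2\ell/3\rceil .
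\]
Implied constants are absolute, and $\ell$ is assumed to be sufficiently large.

\section{Feedback for Interactive Source Coding}\label{sec:setup}

\subsection{Problem Formulation}

A \emph{source} is a finite set of possible pairs $(x,y)$, known to both parties. The \emph{ambiguity set} $\A_y$ consists of all $x$ that are possible with $y$. In a protocol, the parties speak alternately in a fixed order. Each message is a binary string, possibly empty, determined by the sender's value and the earlier messages.

As in \cite{Or1}, message boundaries are not free. Given the receiver's value and the earlier messages, the possible next messages form a prefix-free set. Each party can also tell from its value and the messages whether the exchange has ended. At the end, the recipient must know $x$. The cost of a protocol is the largest total number of bits over all possible pairs, and $C_m$ is the least cost with at most $m$ messages.

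\subsection{Reformulation via Set Partitioning}

A final message from the recipient is of no use. In a two-message protocol, we may therefore assume that the recipient sends $t=f(y)$ and the informant answers with $h_t(x)$. The recipient learns $x$ exactly when $h_{f(y)}$ is injective on $\A_y$. In the language of \cite{KY}, the ambiguity set is the activity pattern, $h_t$ is a partition into slots, and $f$ must be collision-free. The difference is that the slot number is also transmitted, so $T$ partitions into $r$ slots cost about $\log T+\log r$ bits.

The following is a form of the classical random partition bound \cite{Meh,FK}; see also \cite[Lemma 1]{KY}.

\begin{prop}\label{prop:cover}
Given at most $2^\Lambda$ graphs on a common vertex set, each with at most $p$ edges, there is a list of $\lfloor\Lambda\rfloor+1$ maps into $[2p]$ such that each graph is properly colored by one of them.
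\end{prop}
\begin{IEEEproof}
A uniformly random map fails on a given graph with probability at most $1/2$. With $\lfloor\Lambda\rfloor+1$ independent maps, the expected number of graphs on which all of them fail is less than one.
\end{IEEEproof}

\subsection{Signatures and Types}

The bound of \cite{Or1} relating $C_1$ to $C_\infty$ rests on describing $x$ by the transcripts in which it can take part. We need a graded version of this description.

\begin{lem}\label{lem:sig}
Let $C_\infty\le\ell$. There are functions $s_0,\dots,s_\ell$ of $x$, where $s_j$ takes at most $2^{(\ell+1)2^j}$ values, and for each $y$ a partition of $\A_y$ into sets $\A_y^0,\dots,\A_y^\ell$, such that:
\begin{enumerate}
\item the set $\A_y^{\ge i}=\bigcup_{j\ge i}\A_y^j$ has at most $n_i$ elements;
\item if $x\in\A_y^i$ and $j\ge i$, then $s_j(x)\ne s_j(x')$ for every other $x'\in\A_y$.
\end{enumerate}
\end{lem}

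We call $s_j(x)$ the \emph{signature} of $x$ at level $j$, and say that the elements of $\A_y^i$ have \emph{type} $i$. The informant knows all its signatures, but it does not know its type.

\subsection{Direct Hashing is Suboptimal}

The level-$\ell$ signatures of $\A_y$ are distinct. There are at most $N$ of them, each of $N(\ell+1)$ bits. Applying Proposition \ref{prop:cover} to the cliques they form gives $O(\ell N^2)$ partitions into $O(N^2)$ slots. This recovers the factor four.

This scheme pays both for many candidates and for long signatures, although only few candidates need long signatures. Informally, suppose that the informant sends two hash bits of each signature up to level $j$, under one of about $N$ seeds. About $N^2/4^j$ pairs then collide by chance. In addition, each of the $N$ candidates has enough freedom to control its hash under about $2^j$ seeds, which spoils about $2^j$ candidates per seed. The two quantities meet at $2^j=N^{2/3}$. The next section makes this calculation rigorous.

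\section{Achievable Cost with Two Messages}\label{sec:upper}

\subsection{Layered Random Partition}

Fix a source with $C_\infty\le\ell$. A \emph{seed} consists of independent uniformly random functions $g_0,\dots,g_J$ with range $[4]$ and $\phi_0,\dots,\phi_\ell$ with range $[N^6]$, where $g_j$ and $\phi_j$ act on level-$j$ signatures. Put
\[
g_{i:j}(x)=\big(g_i(s_i(x)),\dots,g_j(s_j(x))\big),\qquad g=g_{0:J},\qquad \phi(x)=\big(\phi_j(s_j(x))\big)_{j=0}^{\ell}.
\]
A \emph{class} of a function is a maximal subset of its domain on which it is constant. A seed is \emph{good} for $y$ if it meets the following requirements. Each comes with a parameter $m\ge4\ell$.
\begin{itemize}
\item[(E1)] For $0\le i\le\ell$, with $m=4\ell$: $\phi_i(s_i(x))\ne\phi_i(s_i(x'))$ for all $x\in\A_y^i$ and $x'\in\A_y^{\ge i}\setminus\{x\}$.
\item[(E2)] For $0\le i\le J$, with $m=4\ell2^J$: when $\A_y^{\ge i}$ is listed with $\A_y^i$ last, fewer than $m$ elements of $\A_y^i$ repeat the $g_{i:J}$-value of an earlier element.
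\item[(E3)] For $0\le i\le j\le J$, with $m=4\ell2^{j-i}$: the classes of $g_{i:j}$ on $\A_y^i$ that have size at least
\[
k_{ij}=\max\{3n_i/4^{j-i},\,4\ell\}
\]
contain fewer than $m$ elements in total.
\end{itemize}

\begin{lem}\label{lem:seed}
There is a list of $O(\ell^2N)$ seeds that contains a good seed for every $y$.
\end{lem}
\begin{IEEEproof}
We first show that, for fixed $y$, each requirement fails with probability at most $2^{-m}$. For (E1), the probability is at most $N^2/N^6=2^{-m}$.

By Lemma \ref{lem:sig}, if $x\in\A_y^i$, then $g_{i:j}(x)$ is uniform and independent of the values of all other elements of $\A_y$. In (E2), each element of $\A_y^i$ therefore repeats an earlier value with conditional probability at most $n_i/4^{J-i}$. Since $n_i^2/4^{J-i}=N^2/4^J\le2^J$, the failure probability is at most $(e2^J/m)^m\le2^{-m}$.

For (E3), let $q=4^{j-i+1}$ and $k=k_{ij}$. If the large classes contain exactly $m'$ elements, these elements take at most $m'/k$ values. Choosing the values and the elements bounds the probability of this event by
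\[
q^{m'/k}\Big(\frac{en_i}{m'}\Big)^{m'}\Big(\frac{m'}{kq}\Big)^{m'}
=\Big(q^{1/k}\,\frac{en_i}{kq}\Big)^{m'}\le\Big(\frac{\sqrt2\,e}{12}\Big)^{m'}\le3^{-m'} .
\]
The sum over $m'\ge m$ is at most $2^{-m}$.

Each requirement depends on $y$ only through the signatures $s_i,\dots,s_j$ of the elements of $\A_y^{\ge i}$, together with an indication of which elements have type $i$. Here $j=i$ in (E1) and $j=J$ in (E2). These data take $O(n_i2^j\ell)=O(Nm)$ bits in every case.

Now draw $T\le N^2$ independent seeds. For fixed data, the probability that at least $cN$ seeds violate a given requirement is at most
\[
(T2^{-m})^{cN}\le2^{-cNm/2}.
\]
For a large enough integer constant $c$, a union bound covers the $2^{O(Nm)}$ possible data and all $O(\ell^2)$ requirements. Hence there is a list in which, for every $y$, only $O(\ell^2N)$ seeds are not good. It suffices to take $T$ just above this bound.
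\end{IEEEproof}

\subsection{Number of Remaining Collisions}

\begin{lem}\label{lem:pairs}
If a seed is good for $y$, then $\phi$ is injective on $\A_y$, and only $O(\ell^5N^{2/3})$ pairs of distinct elements of $\A_y$ have the same value of $g$.
\end{lem}
\begin{IEEEproof}
Given two elements, apply (E1) to one of smaller or equal type. This proves that $\phi$ is injective.

List $\A_y$ in order of decreasing type. At most $N^{1/3}$ elements have type above $J$. By (E2), only $O(\ell^2N^{2/3})$ elements repeat an earlier value of $g$. The classes of $g$ with at least two elements therefore contain $O(\ell^2N^{2/3})$ elements in total.

Cut each such class into \emph{parts} according to type. By the Cauchy--Schwarz inequality, it suffices to show that, for each $i$, the squared sizes of the parts of type $i$ sum to $O(\ell^3N^{2/3})$. For $i>J$ the sum is at most $n_i^2\le N^{2/3}$, so let $i\le J$.

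Consider first the parts of size less than $k_{iJ}$. If $k_{iJ}=4\ell$, they contribute $4\ell\cdot O(\ell^2N^{2/3})$. Otherwise they contribute at most $n_ik_{iJ}=3N^2/4^J\le3N^{2/3}$.

Assign each other part to the least $j\ge i$ for which its size is at least $k_{ij}$, and put $\Delta=2^{j-i}$. By (E3), the parts assigned to $j$ have total size less than $4\ell\Delta$. Each has size at most $12n_i/\Delta^2$; this is trivial for $j=i$ and follows from the minimality of $j$ otherwise. These parts thus contribute at most
\[
4\ell\Delta\min\{4\ell\Delta,\,12n_i/\Delta^2\}\le48\ell^2\min\{\Delta^2,\,n_i/\Delta\}\le48\ell^2N^{2/3}.
\]
Summing over $j$ completes the proof.
\end{IEEEproof}

\subsection{The Protocol}

\begin{thm}\label{thm:upper}
Every source with $C_\infty\le\ell$ satisfies
\[
C_3\le C_2\le\tfrac{11}{3}\,\ell+O(\log\ell).
\]
Thus, the factor four in \eqref{eq:four} is not optimal.
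\end{thm}
\begin{IEEEproof}
Let $p=O(\ell^5N^{2/3})$ be the bound in Lemma \ref{lem:pairs}. The range of $\phi$ has $2^{O(\ell^2)}$ elements, so it supports $2^{O(\ell^2p)}$ graphs with at most $p$ edges. Fix the list of $O(\ell^2p)$ colorings that Proposition \ref{prop:cover} gives for these graphs, and fix the list of seeds from Lemma \ref{lem:seed}.

The recipient takes the first seed that is good for $y$. It forms the graph that joins $\phi(x)$ to $\phi(x')$ whenever $x\ne x'$ lie in $\A_y$ and $g(x)=g(x')$. It then takes the first proper coloring $\chi$ of this graph, and sends the two indices. This uses $\ell+\frac23\ell+O(\log\ell)$ bits.

The informant sends $g(x)$ and $\chi(\phi(x))$, using $\frac43\ell+\frac23\ell+O(\log\ell)$ bits. By construction, distinct elements of $\A_y$ give distinct answers.
\end{IEEEproof}

\section{Converse for Two Messages}\label{sec:lower}

\subsection{The Source}

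From now on, $\ell$ is a multiple of three. For $0\le j\le J$, let
\[
L_j=2^j\ell^9,\qquad \W_j=[2^{10}n_j]^{L_j},\qquad \W=\W_0\times\dots\times\W_J .
\]
An element $w\in\W$ consists of \emph{blocks} $w_0,\dots,w_J$. Block $j$ has $L_j$ coordinates $w_{j,k}$.

\begin{defn}
A subset of $\W$ is \emph{readable} if some coordinate $w\mapsto w_{j,k}$ is injective on it. A set \emph{defeats} a function if the function is not injective on it.
\end{defn}

Let $d=\ell^5$. The informant holds $x=(z,w)\in[d]\times\W$. The recipient holds readable sets $\mathbf U_1,\dots,\mathbf U_d$, not all empty, with the promise that $w\in\mathbf U_z$.

Three messages handle this source cheaply. The informant sends $z$. The recipient names a coordinate $(j,k)$ that is injective on $\mathbf U_z$, using $j+O(\log\ell)$ bits. The informant then sends $w_{j,k}$, using $\ell-j+10$ bits.

\begin{thm}\label{thm:lower}
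The source above satisfies
\[
C_3\le\ell+O(\log\ell),\qquad C_2\ge\tfrac{11}{3}\,\ell-O(\log\ell).
\]
Thus, the factor in Theorem \ref{thm:upper} cannot be reduced, even if $C_\infty$ is replaced by $C_3$.
\end{thm}

The proof rests on the following statement about arbitrary lists of partitions.

\begin{lem}\label{lem:key}
Let $\V\subseteq\W$ satisfy $|\V|\ge N^{-5}|\W|$, and let $h_1,\dots,h_T:\V\to[r]$ with
\begin{equation}\label{eq:Tr}
Tr\le N^{11/3}\ell^{-8}.
\end{equation}
Then some readable subset of $\V$ defeats an $\Omega(\ell^{-2})$ fraction of these functions.
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:lower}]
Suppose that a two-message protocol has cost $c\le\frac{11}{3}\ell-8\log\ell-1$. For each $b\le c$, the recipient has at most $2^b$ messages $t$ of length $b$. The answer $h_t(z,w)$ to such a message takes fewer than $2^{c-b+1}$ values. Where the protocol does not specify an answer, we take it to be the empty string.

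Go through $z=1,2,\dots$. At each step, choose a length $b$ for which some messages remain. Apply Lemma \ref{lem:key} to the functions $h_t(z,\cdot)$ of the remaining messages of that length. Let $\mathbf U_z$ be the resulting set, and discard the messages whose functions it defeats.

Each length is exhausted after $O(\ell^3)$ steps, so all messages are discarded after $O(\ell^4)<d/2$ steps. Let the other sets $\mathbf U_z$ be empty. Whichever message the recipient sends on this input, two of its candidates give the same answer. This is a contradiction.
\end{IEEEproof}

\subsection{Sampling and Planting}

Fix $\V$ and $h_1,\dots,h_T$ as in Lemma \ref{lem:key}, and put $\eta=\ell^{-2}$. For a measure $\nu$ on $\V$, let $\nu[t]$ be its image under $h_t$. If $\nu$ is a distribution, $\|\nu[t]\|^2$ is the probability that two independent samples collide under $h_t$.

A distribution is \emph{$j$-diffuse} if its marginal on block $j$ is pointwise at most $2^{L_j/2}$ times the uniform distribution. Mixtures of $j$-diffuse distributions are $j$-diffuse. The next lemma turns random collisions into readable sets.

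\begin{lem}\label{lem:read}
Let $0\le j\le J$.
\begin{enumerate}
\item[(a)] Consider at most $4n_j$ random elements of $\V$, each with a $j$-diffuse law, whose $j$-th blocks are independent. Suppose that, in expectation, a fraction $\gamma$ of the $h_t$ take the same value on two of them. Then some readable subset of $\V$ defeats a fraction at least $(\gamma-1/N)/2$.
\item[(b)] Suppose that $\nu$ is $j$-diffuse and $\|\nu[t]\|\ge1/n_j$ for a fraction $\gamma$ of the indices $t$. Then some readable subset of $\V$ defeats a fraction at least $\gamma/10-N^{-1/3}$.
\end{enumerate}
\end{lem}

We also need to make one element take many prescribed hash values. Call a pair $(t,c)\in[T]\times[r]$ a \emph{label}. Let $w$ be uniform on $\V$, and let $Z$ be a finite random variable that determines $w_0$. Let $R_1,R_2,\dots$ be labels that, given $Z$, are i.i.d.\ and independent of $w$. For an integer $K$, define the \emph{sketch}
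\[
S=(w_0,R_1,\dots,R_K).
\]
Let $\nu_S$ and $p_S$ be the conditional laws of $w$ and of $R_{K+1}$ given $S$.

\begin{lem}\label{lem:plant}
Let $n\ge1$, $0<\delta\le1$ and $1\le j\le J$ satisfy $n\delta\le2^j$. Then $K$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] With probability at least $1-\eta$, the law $\nu_S$ is $j$-diffuse.
\item[(b)] Draw $S$ from its law. Let the \emph{demands} $D_1,\dots,D_n$ be i.i.d.\ given $S$, each a label or the blank $\bot$, with $\Pr[D_k=R\mid S]\le\delta p_S(R)$ for every label $R$. There is a randomized rule, symmetric in the indices and using only $S$ and the demands, that accepts some nonblank demands and outputs a value $\hat Z$ of $Z$. The value $\hat Z$ has the same block $w_0$ as $S$, and for all $k$, $R$ and $z$,
\begin{align}
\Pr[D_k\ne\bot,\ k\text{ is not accepted}]&\le2\eta\delta,\label{eq:rej}\\
\Pr[D_k=R,\ k\text{ is accepted},\ \hat Z=z]&\le\delta\Pr[R_1=R,\ Z=z].\label{eq:dom}
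\end{align}
\end{enumerate}
\end{lem}

The proof combines two known devices. Conditioning on some samples makes further samples nearly independent \cite{Mon,RT}, and such samples can be coupled to independent ones by Marton's method \cite{Mar}. The demands below are generated by rejection sampling, as in \cite{HJMR}.

Finally, let $Y\in[0,y_{\max}]$ take finitely many values, and let $y_M$ be the largest number with $\Pr[Y\ge y_M]\ge1/M$. Splitting the integral of the quantile function into dyadic intervals gives
\begin{equation}\label{eq:quant}
\E Y\le\sum_{M=2,4,\dots,2^k}\frac{y_M}{M}+\frac{y_{\max}}{2^k}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:key}}

We first try to defeat each function with its own planted pair. If this fails, collisions under different functions must be strongly correlated. We then plant larger groups of elements, each of which defeats many functions.

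\emph{Step 0: Reductions.}
If $r\le N^2$, the uniform distribution $\nu$ on $\V$ has $\|\nu[t]\|\ge1/N$ for all $t$. If $T\le N$, the same holds for the average over $t$ of the uniform distribution on a largest class of $h_t$. Both distributions are $0$-diffuse, so Lemma \ref{lem:read}(b) applies. We may therefore assume $r>N^2$ and $N<T<N^{5/3}$. Put
\[
\lambda=T/N^2<1 .
\]
By \eqref{eq:Tr}, we have $\lambda^3r=T^2\cdot Tr/N^6\le N$.

Lemma \ref{lem:read}(b) also lets us assume that every $j$-diffuse $\nu$ has $\|\nu[t]\|<2^j/N$ for all but an $\eta$ fraction of $t$. Consequently, every sketch given by Lemma \ref{lem:plant} with parameter $j$ satisfies
\begin{equation}\label{eq:flat}
\Pr\big[\,\|\nu_S[t]\|\ge2^j/N\,\big]\le2\eta ,
\end{equation}
where $t$ is uniform and independent of $S$.

\emph{Step 1: Planting pairs.}
Apply Lemma \ref{lem:plant} with $Z=w$ and labels $(t,h_t(w))$, where $t$ is uniform. Take $n=N$, $\delta=\lambda$ and $j=\lceil\log(T/N)\rceil$. Denote the resulting sketch by $B$ and its law by $P$. Then
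\[
p_B(t,c)=\nu_B[t](c)/T .
\]
Put $p(R)=\E p_B(R)$ and $P(B\mid R)=P(B)p_B(R)/p(R)$, ignoring labels with $p(R)=0$. Call $(B,t)$ \emph{flat} if $\|\nu_B[t]\|\le2\lambda$. By \eqref{eq:flat}, this holds with probability at least $1-2\eta$. Define
\[
\Gamma(B,B')=\sum_R\frac{p_B(R)\,p_{B'}(R)}{p(R)} .
\]
Let $\mu$ be the law under which $R\sim p$ and, given $R$, the sketches $B,B'$ are independent with law $P(\cdot\mid R)$. Under $\mu$, the pair $(B,B')$ has probability $P(B)P(B')\Gamma(B,B')$.

Suppose first that $\mu(\Gamma\le1/\lambda)\ge1/2$. Draw $2N$ independent sketches $B_1,\dots,B_N,B'_1,\dots,B'_N$. Independently for each pair $(i,k)$ with $\Gamma(B_i,B'_k)\le1/\lambda$, let
\[
D_{ik}=R\quad\text{with probability}\quad\lambda\,p_{B_i}(R)\,p_{B'_k}(R)/p(R).
\]
In all remaining cases, let $D_{ik}=\bot$. Given $B_i$ alone, the demands $D_{i1},\dots,D_{iN}$ are i.i.d., and each equals $R$ with probability at most $\lambda p_{B_i}(R)$. The same holds for the demands involving $B'_k$.

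Run the rule of Lemma \ref{lem:plant} at each sketch. This produces $2N$ elements of $\V$ whose $0$-th blocks are independent and distributed as $w_0$. By \eqref{eq:dom}, an element that accepts the demand $(t,c)$ has hash value $c$ under $h_t$. By \eqref{eq:rej}, the expected number of demands accepted at both ends is at least $N^2\lambda(\frac12-4\eta)\ge T/3$.

Let $Y_t$ be the number of demands whose first component is $t$. Given either of its two sketches, a demand has first component $t$ with probability at most $\lambda/T=N^{-2}$. Counting identical, disjoint and adjacent pairs of demands gives
\[
\E Y_t^2\le1+1+2N^3\cdot N^{-4}\le3 .
\]
By the Cauchy--Schwarz inequality, the expected number of $t$ having a demand accepted at both ends is at least $(T/3)^2/(3T)=T/27$. Lemma \ref{lem:read}(a) with $j=0$ then finishes the proof. From now on we assume
\begin{equation}\label{eq:corr}
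\mu(\Gamma>1/\lambda)\ge1/2 .
\end{equation}

\emph{Step 2: Planting groups.}
Fix $M\in\{2,4,8,\dots,N^2\}$, and let the \emph{targets} $G_1,\dots,G_M$ be independent labels with law $p$. We construct a $0$-diffuse distribution $Q$ and measures $Q_1,\dots,Q_M\le Q$, all determined by the targets, such that
\begin{equation}\label{eq:Qk}
\E[Q_k\mid G_k=R]=\delta_M\sum_BP(B\mid R)\,\alpha_M(R,B)\,\nu_B .
\end{equation}
Here $\alpha_M$ takes values in $[0,1]$, and
\begin{equation}\label{eq:delta}
\E_\mu\alpha_M(R,B)\ge1-6\eta,\qquad\delta_M\ge\frac{\eta^2}{2}\Big(\frac{N^2}{rM^2}\Big)^{1/3}.
\end{equation}
Call $R$ \emph{rare} if $p(R)<\eta/(Tr)$. The rare labels have total probability at most $\eta$.

Suppose that $MN^2/r<8$. Let $\delta_M=1/M$, and let $\alpha_M$ indicate that $R$ is not rare. Put $Q_k=M^{-1}\sum_BP(B\mid G_k)\nu_B$ if $G_k$ is not rare, and $Q_k=0$ otherwise. Complete $\sum_kQ_k$ to a distribution $Q$ by adding a multiple of the uniform distribution on $\V$. Then $Q$ is at most $Tr/\eta$ times that uniform distribution, so it is $0$-diffuse. Both \eqref{eq:Qk} and \eqref{eq:delta} hold.

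Otherwise, let $j$ be the largest integer with $8^j\le MN^2/r$, so that $1\le j\le J$. Put $\delta_M=\eta^22^j/M$, which satisfies the bound in \eqref{eq:delta}. Apply Lemma \ref{lem:plant} a second time, with $Z=B$, labels of conditional law $p_B$, $n=M$ and $\delta=\delta_M$. Its sketch $S$ also satisfies $p_S(t,c)=\nu_S[t](c)/T$.

Draw $S$ independently of the targets. For each $k$, let $D_k=G_k$ with probability $\delta_Mp_S(G_k)/p(G_k)$ if this number is at most one. In all remaining cases, let $D_k=\bot$. Given $S$ alone, these demands meet the hypothesis of the lemma.

To bound the effect of the truncation, draw $R=(t,c)$ from $p_S$. Outside an event of probability at most $4\eta$, three statements hold: $R$ is not rare; $\|\nu_S[t]\|<2^j/N$, by \eqref{eq:flat}; and $\nu_S[t](c)\le\|\nu_S[t]\|^2/\eta$, by Markov's inequality. Together they give
\[
\delta_M\frac{p_S(R)}{p(R)}\le\frac{\eta^22^j}{M}\cdot\frac{4^jr}{\eta^2N^2}\le1 .
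\]
Hence $\Pr[D_k\ne\bot]\ge(1-4\eta)\delta_M$. By \eqref{eq:rej}, the index $k$ is accepted with probability at least $(1-6\eta)\delta_M$.

Run the rule to obtain a value $\hat B$, and draw an element from $\nu_{\hat B}$. Let $Q$ be the law of this element given the targets, and let $Q_k$ be the part of this law on which $k$ is accepted. The $0$-th block comes from $S$, which is independent of the targets, so $Q$ is $0$-diffuse. Define
\[
\alpha_M(R,B)=\frac{\Pr[D_k=R,\ k\text{ is accepted},\ \hat B=B]}{\delta_M\,P(B)\,p_B(R)} .
\]
This does not depend on $k$, and it is at most one by \eqref{eq:dom}. Equations \eqref{eq:Qk} and \eqref{eq:delta} follow.

There are $2\ell$ values of $M$. Therefore $\alpha=\min_M\alpha_M$ satisfies $\E_\mu\alpha(R,B)\ge1-12/\ell$.

\emph{Step 3: A group collides under many functions.}
For a label $R$ and an index $t$, define the nonnegative vector
\[
f_{R,t}=\sum_{B:\,(B,t)\text{ flat}}P(B\mid R)\,\alpha(R,B)\,\nu_B[t].
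\]
The triangle inequality gives $\|f_{R,t}\|\le2\lambda$. We use \eqref{eq:corr} to bound this norm from below on average.

Extend $\mu$ by a second label $R'=(t',c')$, drawn given $(R,B,B')$ with probability
\begin{equation}\label{eq:second}
\frac{p_B(R')\,p_{B'}(R')}{p(R')\,\Gamma(B,B')} .
\end{equation}
Then $(R',B,B')$ has the same law as $(R,B,B')$. In particular, $t'$ is uniform and is independent of $B$, and also of $B'$. Let $\xi$ be $\alpha(R,B)\alpha(R,B')$ times the indicator of the event that
\[
\Gamma(B,B')>1/\lambda,\qquad p(R')\ge\frac1{100Tr},\qquad (B,t')\text{ and }(B',t')\text{ are flat}.
\]
We have $\E\xi\ge\frac12-\frac1{100}-4\eta-\frac{24}{\ell}\ge\frac25$. Since $\xi\le1$, at least $T/5$ indices $t$ satisfy $\E[\xi\mid t'=t]\ge1/5$. Call these indices \emph{useful}.

Where $\xi>0$, the probability \eqref{eq:second} is at most $100\lambda rT^{-1}\nu_B[t'](c')\,\nu_{B'}[t'](c')$. Sum over $c'$, and use the independence of $B$ and $B'$ given $R$. For a useful $t$, this yields
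\[
\frac1{5T}\le\E\big[\xi\,\mathbf 1\{t'=t\}\big]\le\frac{100\lambda r}{T}\,\E_{R\sim p}\|f_{R,t}\|^2 .
\]
Thus $\E\|f_{R,t}\|^2\ge1/(500\lambda r)$.

Apply \eqref{eq:quant} to $\|f_{R,t}\|^2$ with $2^k=N^2$. Since $\lambda^3r\le N$, the last term $4\lambda^2/N^2$ is at most $1/(1000\lambda r)$. Hence there is $M=M(t)\in\{2,4,\dots,N^2\}$ with
\begin{equation}\label{eq:zeta}
\Pr_{R\sim p}\big[\|f_{R,t}\|\ge\zeta\big]\ge\frac1M,\qquad\text{where}\quad\zeta^2=\frac{M}{2000\,\ell\lambda r}.
\end{equation}
Because $\zeta\le2\lambda$, we also have
\begin{equation}\label{eq:M}
M\le8000\,\ell\lambda^3r .
\end{equation}

\emph{Step 4: Combining the estimates.}
Fix a useful $t$, and take the construction of Step 2 for $M=M(t)$. By \eqref{eq:zeta}, we can mark each index $k$, using only $G_k$ and fresh randomness, so that it is marked with probability exactly $1/M$ and only if $\|f_{G_k,t}\|\ge\zeta$. By \eqref{eq:Qk} and convexity of the norm,
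\[
\E\sum_{k\text{ marked}}\|Q_k[t]\|\ge\delta_M\zeta .
\]
Each term is at most $\|Q[t]\|\le1$. More than $\ell$ indices are marked with probability at most $1/\ell!$. It follows that $\ell\,\E\|Q[t]\|\ge\delta_M\zeta-N^2/\ell!$.

Now \eqref{eq:delta}, \eqref{eq:zeta} and \eqref{eq:M} give
\begin{equation}\label{eq:113}
\delta_M\zeta=\Omega(\ell^{-9/2})\,\frac{N^{2/3}}{r^{5/6}\lambda^{1/2}M^{1/6}}
\ge\Omega(\ell^{-5})\,\frac{N^{2/3}}{r\lambda}
=\Omega(\ell^{-5})\,\frac{N^{8/3}}{Tr}.
\end{equation}
By \eqref{eq:Tr}, the last expression is $\Omega(\ell^3/N)$. Hence $\E\|Q[t]\|>(\ell+1)/N$.

Apply \eqref{eq:quant} once more, to $\|Q[t]\|$ with $2^k=N$. It gives $M'=M'(t)\in\{2,4,\dots,N\}$ such that
\[
\Pr\big[\|Q[t]\|\ge M'/N\big]\ge1/M' .
\]
There are $2\ell^2$ possible pairs $(M,M')$, so one pair is shared by at least $T/(10\ell^2)$ useful indices.

For this pair, let $Q^*$ be the average of $M'$ independent copies of $Q$. It is $0$-diffuse. Each of those indices satisfies $\|Q^*[t]\|\ge1/N$ with probability at least $1-(1-1/M')^{M'}\ge1/2$. Some realization of $Q^*$ therefore satisfies this inequality for a fraction at least $1/(20\ell^2)$ of all $t$. Lemma \ref{lem:read}(b) with $j=0$ completes the proof. \hfill$\blacksquare$

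\section{Converse for Three Messages}\label{sec:three}

The preceding source is easy for three messages because the informant can begin by announcing $z$. We prevent this with a standard device for proving round lower bounds (see, e.g., \cite{NW}): the informant holds many possible values of $z$, and only the recipient knows which one matters.

Let $a=4\ell$ and $x=(z_1,\dots,z_a,w)\in[d]^a\times\W$. The recipient holds an index $i\in[a]$ and a nonempty ambiguity set. We require that the map $x\mapsto(z_i,w)$ be injective on this set, and that its image be an ambiguity set of the source in Section \ref{sec:lower}.

\begin{thm}\label{thm:three}
This source satisfies
\[
C_4\le\ell+O(\log\ell),\qquad C_3\ge\tfrac{11}{3}\,\ell-O(\log\ell).
\]
Thus, in the worst case over sources, a third message does not improve the factor $11/3$.
\end{thm}
\begin{IEEEproof}
For the upper bound, the recipient sends $i$, and the parties run the three-message protocol on $(z_i,w)$.

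Suppose that a three-message protocol has cost $c\le\frac{11}{3}\ell-8\log\ell-1$. We may assume that the informant speaks first and last. Some first message is sent by a set $\mathbf X$ of inputs of density at least $2^{-c-1}$. Let $\V_{i,z}$ be the set of $w$ that occur in an element of $\mathbf X$ with $z_i=z$. Call $(i,z)$ \emph{poor} if $|\V_{i,z}|<N^{-5}|\W|$.

The elements of $\mathbf X$ for which some $(i,z_i)$ is poor have density at most $adN^{-5}<2^{-c-2}$. The other elements of $\mathbf X$ therefore have density at least $2^{-c-2}>2^{-a}$. This would be impossible if every $i$ had more than $d/2$ poor values. Fix an $i$ for which at least $d/2$ values $z$ are not poor.

For each such $z$ and each $w\in\V_{i,z}$, choose a representative in $\mathbf X$ with $z_i=z$ and last component $w$. Let $h_t(z,w)$ be its answer to the recipient's message $t$. Repeat the proof of Theorem \ref{thm:lower} over these values of $z$, applying Lemma \ref{lem:key} with $\V=\V_{i,z}$. The representatives of the chosen elements form an ambiguity set. They all send the same first message, and for every $t$ two of them send the same third message. This is a contradiction.
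\end{IEEEproof}

To obtain \eqref{eq:main}, apply Theorems \ref{thm:lower} and \ref{thm:three} with a multiple of three equal to $\ell-O(\log\ell)$, chosen so that $C_\infty\le\ell$, and combine them with Theorem \ref{thm:upper}.

\section{Conclusions}

This paper determines the largest loss caused by limiting zero-error interactive source coding to two or three messages. In both cases the number of bits can grow by a factor of $11/3$, and by no more, up to a logarithmic additive term. The protocol spends about $\frac53C_\infty$ bits on naming a partition and about $2C_\infty$ bits on the answer. The converse applies to arbitrary partitions and to every division of the bits between the parties. The partitions used by the protocol are shown to exist by random coding, and their efficient construction is not addressed. The exact factor for four or more messages is also not determined here.

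\appendix

\subsection{Proof of Lemma \ref{lem:sig}}

Fix a protocol of cost at most $\ell$. Let $\tau(x,y)$ be the concatenation of all its messages, and let $b(x,y)$ be the number of bits sent by the recipient. Define
\[
\A_y^i=\{x\in\A_y:b(x,y)=i\},\qquad s_j(x)=\{\tau(x,y):x\in\A_y,\ b(x,y)\le j\}.
\]

Once the value of one party is fixed, the bits it receives determine the whole exchange, and the possible strings of received bits form a prefix-free set. Applied to the informant, this gives $|s_j(x)|\le2^j$. There are fewer than $2^{\ell+1}$ transcripts, which yields the bound on the number of signatures. Applied to the recipient, it gives $|\A_y^{\ge i}|\le2^{\ell-i}$, because distinct elements of this set send distinct strings of length at most $\ell-i$.

Let $x\in\A_y^i$ and $j\ge i$, so that $\tau(x,y)\in s_j(x)$. Suppose that another $x'\in\A_y$ has $\tau(x',y')=\tau(x,y)$ for some $y'$. We show by induction that the exchanges on $(x,y)$, $(x',y)$ and $(x',y')$ agree message by message.

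If they agree so far and one of them ends, all three end, since consecutive pairs in this list share the value of one party. Otherwise, the next messages on $(x,y)$ and $(x',y')$ are prefixes of the same string, so one is a prefix of the other. The pair $(x',y)$ shares its sender's value with one of these two pairs, and hence has the same next message as that pair. It shares its receiver's value with the other. Prefix-freeness forces all three messages to be equal.

The recipient holding $y$ then cannot distinguish $x$ from $x'$, a contradiction. Hence $\tau(x,y)\notin s_j(x')$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:read}}

(a) Call one of the elements \emph{isolated} at coordinate $(j,k)$ if no other element has the same symbol there. Fix the $j$-th blocks of all the other elements. In each coordinate they occupy at most a $2^{-8}$ fraction of the alphabet. The probability that the remaining element fails to be isolated at more than $L_j/4$ coordinates of block $j$ is therefore at most
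\[
2^{L_j/2}\cdot2^{L_j}\cdot2^{-8L_j/4}=2^{-L_j/2}.
\]
With probability at least $1-1/N$, every element is thus isolated at three quarters or more of these coordinates.

Fix such an outcome in which at least a fraction $\gamma-1/N$ of the functions have a collision. Choose $k$ uniformly, and keep only the elements isolated at $(j,k)$. They form a readable set, and any given colliding pair is kept with probability at least $1/2$.

(b) Draw a Poisson number of independent samples from $\nu$, with mean $n_j$. For fixed $t$, the numbers of samples with hash value $c$ are independent Poisson variables with means $u_c=n_j\nu[t](c)$. We have $(1+u)e^{-u}\le\exp(-\min\{u^2,1\}/4)$ for all $u\ge0$. If $\sum_cu_c^2\ge1$, the probability of no collision is consequently at most $e^{-1/4}<4/5$.

By Chebyshev's inequality, the number of samples exceeds $4n_j$ with probability at most $1/n_j\le N^{-1/3}$. For some fixed number of samples not exceeding $4n_j$, the expected fraction of functions with a collision is therefore at least $\gamma/5-N^{-1/3}$. Now apply (a). \hfill$\blacksquare$

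\subsection{Proof of Lemma \ref{lem:plant}}

Let $L=\lceil(1+n\delta)/\eta\rceil$ and $e_k=H(R_{k+1}\mid w_0,R_1,\dots,R_k)$, where $H$ is entropy in bits. The labels are exchangeable given $w_0$, so $e_k$ is nonincreasing. It lies in $[0,4\ell]$, because $Tr\le N^4$. Hence some multiple $K$ of $L$ satisfies
\[
e_K-e_{K+L}\le\eta^2,\qquad K=O(L\ell/\eta^2)=O(2^j\ell^7).
\]

(a) The sketch takes at most $|\W_0|N^{4K}$ values. With probability at least $1-\eta$, its realized value has probability at least $\eta/(|\W_0|N^{4K})$. Any value of the pair $(w_0,w_j)$ has probability at most $N^5/(|\W_0||\W_j|)$, since $j\ge1$. For such a sketch, the conditional law of $w_j$ is therefore at most $N^{4K+5}/\eta=2^{O(2^j\ell^8)}$ times uniform. This factor is less than $2^{L_j/2}$.

(b) First replace some blanks by dummy labels, independently for each index, so that given $S$ each demand equals $R$ with probability exactly $\delta p_S(R)$. The set of nonblank indices is now independent of $S$. Given this set and $S$, the nonblank values are i.i.d.\ with law $p_S$. List them in a uniformly random order of the indices. Truncate the list, or pad it with fresh samples from $p_S$, to obtain $E_1,\dots,E_L$.

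For $i=1,\dots,L$, generate $R_{K+i}$ from its conditional law given $S,R_{K+1},\dots,R_{K+i-1}$, maximally coupled with $E_i$. This is possible because, given $S$, the label $E_i$ is independent of the earlier steps. We have
\[
I(R_{K+i};R_{K+1},\dots,R_{K+i-1}\mid S)=e_K-e_{K+i-1}\le\eta^2 .
\]
The inequalities of Pinsker and Jensen give $\Pr[R_{K+i}\ne E_i]\le\eta$.

Finally, draw $\hat Z$ from the conditional law of $Z$ given $S,R_{K+1},\dots,R_{K+L}$. The tuple $(\hat Z,S,R_{K+1},\dots,R_{K+L})$ has the original joint law. It is independent of the set of nonblank indices and of their order.

Accept $k$ if its original demand is nonblank, its position $i$ in the list is at most $L$, and $R_{K+i}=E_i$. Index $k$ is nonblank after the replacement with probability $\delta$. Given this, its expected position is at most $1+n\delta$, so its position exceeds $L$ with probability at most $\eta$. A mismatch at its position has probability at most $\eta$. This proves \eqref{eq:rej}. If $k$ is accepted, then $(D_k,\hat Z)=(R_{K+i},\hat Z)$. For every fixed position $i$, the latter pair has the law of $(R_1,Z)$, which proves \eqref{eq:dom}. \hfill$\blacksquare$

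\end{document}
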